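\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}

\title{Rigidity of highly connected pointwise taut manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed $(m-1)$-connected pointwise taut Riemannian manifold of dimension $2m\geq4$, with middle Betti number at least two, is isometric to a product of two round spheres. No homogeneity or curvature condition is assumed. This establishes the conjecture of Terng and Thorbergsson for the rank two spaces $S^m\times S^m$. Together with the recent solution of the Blaschke conjecture, it shows that a closed simply connected four-manifold is pointwise taut if and only if it is symmetric.
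\end{abstract}

\maketitle

\section{Introduction}

On a symmetric space, the Jacobi fields with two zeros are {\em isotropic}: they come from Killing fields. Bott and Samelson \cite{BS} deduced that the energy on the space of paths between two non-conjugate points is always a perfect Morse function. A complete manifold with this last property is called {\em pointwise taut}. By \cite[Theorem 2.8]{TT} and \cite[Theorems A and B]{W}, one may take coefficients in $\mathbb Z_2$, and the condition is equivalent to the energy being a Morse--Bott function for every pair of end points.

Chavel \cite{Ch} conjectured that isotropy of the conjugate points characterizes the symmetric spaces among simply connected normal homogeneous spaces of rank one. Gonz\'alez-D\'avila and Naveira \cite{GN} proved this by going through the classification of those spaces. Ziller \cite{Z} asked the analogous question for naturally reductive spaces (see also \cite{Go}).

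If all Jacobi fields with two zeros are isotropic, the energy is Morse--Bott, its critical manifolds being orbits of isometry groups. Hence the following conjecture of Terng and Thorbergsson \cite{TT} is a form of the problem in which isometries are no longer assumed to exist:

{\em A compact pointwise taut Riemannian manifold with the homotopy type of a compact symmetric space is symmetric.}

In rank one it is equivalent to the Blaschke conjecture \cite{TT}, which has recently been proved in the preprint \cite{O}. For tori it is the theorem of Burago and Ivanov \cite{BI}. Leitschkis \cite{L} studied dimensions three and four, and determined the topology when the first conjugate locus has constant multiplicity. In his thesis \cite{L0} he showed that compact homogeneous pointwise taut four-manifolds are locally symmetric. Wiesendorf \cite{W1,W2} has settled the case of left invariant metrics on compact simple groups of rank at most three. To our knowledge, the conjecture has not been proved for arbitrary metrics on any simply connected space of higher rank.

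We prove it for $S^m\times S^m$. The homotopy type does not have to be prescribed.

\begin{theorem}\label{main}
Let $(M,g)$ be a closed $(m-1)$-connected Riemannian manifold of dimension $2m\geq4$ with $b_m(M)\geq2$. If $(M,g)$ is pointwise taut, then it is isometric to a product of two round $m$-spheres.
\end{theorem}

The cases $b_m\leq1$ lead to Blaschke manifolds, as in \cite{TT}. This gives the following classification, in which \cite{O} is needed only for $b_m=1$.

\begin{corollary}\label{cor}
A closed $(m-1)$-connected Riemannian manifold of dimension $2m\geq4$ is pointwise taut if and only if it is one of the symmetric spaces $S^{2m}$, $S^m\times S^m$, $\mathbb CP^2$, $\mathbb HP^2$, $\mathbb{C}aP^2$. In particular, a closed four-manifold with finite fundamental group is pointwise taut if and only if it is locally symmetric.
\end{corollary}

The general conjecture remains open. Our proof uses that the two spheres have the same dimension.

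In Section 2 we show that the critical manifolds of the energy are round spheres or cyclides of Dupin. In Section 3 we find a cyclide in the tangent cut locus of every point, and prove that these cyclides form a hypersurface of the unit tangent bundle on which the geodesic flow is periodic. In Section 4 we study conjugate points along very long geodesics close to this hypersurface. They force the metric to split.

\section{Critical manifolds of pointwise taut spaces}

Let $M$ be closed, simply connected and pointwise taut. Homology is taken with coefficients in $\mathbb Z_2$. We write $\pi:SM\to M$ for the unit tangent bundle, $\phi_t$ for the geodesic flow, $X$ for its generator, and $\gamma_v(t)=\pi\phi_tv$. Let $P=P(p,q)$ be the space of $H^1$ paths $[0,1]\to M$ from $p$ to $q$, and $P^r$ the subset where $\int|\dot\gamma|^2\leq r^2$.

A {\em critical manifold} of $(p,q)$ is a connected component of the set of non-constant geodesics in $P$. Its members have a common length $\ell$ and a common index, and their nullity equals its dimension. We identify it with the set $F\subset S_pM$ of initial unit vectors, and put $F'=\phi_\ell F\subset S_qM$.

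For regular levels $r<r'$ the map $H_*(P^r)\to H_*(P^{r'})$ is injective. This holds even when $q$ is conjugate to $p$, since a small displacement of $q$ does not change the homotopy type of the pair. Consequently, for $0<r<r'$,
\begin{equation}\label{sum}
H_*(P^{r'},P^r)\cong\bigoplus H_{*-{\rm ind}\,F}(F),
\end{equation}
where $F$ runs over the critical manifolds with length in $(r,r')$, and every summand contributes to $H_*(P)\cong H_*(\Omega M)$. In particular, for $p\neq q$ the minimal geodesics form a single critical manifold $F(p,q)$, whose homology injects into $H_*(P)$. It has positive dimension exactly when $q$ is a cut point of $p$.

Let $F$ be a critical manifold of $(p_0,q_0)$. The Lyapunov--Schmidt reduction along $F$ gives functions $f_{p,q}:F\to\R$, depending smoothly on $(p,q)$ near $(p_0,q_0)$. Their critical points correspond to the geodesics from $p$ to $q$ close to $F$, with the same nullity and with index lowered by ${\rm ind}\,F$. We have $f_{p_0,q_0}\equiv\ell$. By the first variation formula, the derivative of $f_{p,q}(v)$ at $(p_0,q_0)$ in the direction $(\xi,\zeta)$ is
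\begin{equation}\label{first}
\langle\phi_\ell v,\zeta\rangle-\langle v,\xi\rangle .
\end{equation}

The next lemma is in the spirit of \cite{Oz}. For left invariant metrics, the tautness of $F$ and $F'$ appears in \cite{W1}.

\begin{lemma}\label{perfect}
Each $f_{p,q}$ is a perfect Morse--Bott function on $F$. Moreover, $F$ and $F'$ are taut submanifolds of the unit spheres containing them.
\end{lemma}

\begin{proof}
Take $r<\ell<r'$ such that $\ell$ is the only critical length in $[r,r']$, and reduce along every critical manifold of length $\ell$. The left side of (\ref{sum}) does not change when the end points move slightly. So the total Betti numbers of the critical sets of the reduced functions add up to the total Betti number of their domains. The Morse--Bott inequalities must then be equalities for each function.

It follows that (\ref{first}) is perfect whenever it is a Morse function. Taking $\zeta=0$ or $\xi=0$, we obtain all height functions of $F$ and $F'$.
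\end{proof}

{\em From now on, until the proof of Corollary \ref{cor}, $M$ satisfies the hypotheses of Theorem \ref{main}.} Put $k=m-1$ and $b=b_m(M)$. The unit tangent spheres have dimension $2k+1$.

A {\em Clifford torus} in $S^{2k+1}\subset\R^{2m}$ is a hypersurface
\[
\{v_1+v_2:\ v_i\in D_i,\ |v_i|^2=\rho_i\}\cong S^k\times S^k,
\]
where $\R^{2m}=D_1\oplus D_2$ is an orthogonal splitting into $m$-planes, $\rho_i>0$ and $\rho_1+\rho_2=1$. A {\em cyclide} is a M\"obius image of a Clifford torus.

\begin{proposition}\label{list}
If $F$ is a critical manifold of positive dimension, then $F$ and $F'$ are both round $k$-spheres, both round $2k$-spheres, or both cyclides.
\end{proposition}

\begin{proof}
Since $b\geq2$, the algebra $H_*(\Omega M)$ is generated in degree $k$: it is the tensor algebra on $b$ generators modulo one quadratic relation \cite[Section 4.1]{BB}. By (\ref{sum}), $H_i(F)=0$ unless $k$ divides $i$.

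If $F=S_pM$, then $F'=S_qM$, and all geodesics from $p$ return to $p$ at time $2\ell$. The rational cohomology ring of $M$ then has one generator \cite[Theorem 7.37]{B}, contrary to $b\geq2$. So $\dim F$ is $k$ or $2k$. In the first case $F$ is a taut homology sphere, and hence round (see \cite{CR}).

In the second case $F$ is a taut hypersurface, and its height functions are Morse--Bott \cite{Oz}. If $F$ has an umbilic point, some non-zero height function has a critical manifold of dimension $2k$, so $F$ is a round sphere. Suppose it has none. At each point, the partial sums of the multiplicities of the ordered principal curvatures are indices of non-degenerate critical points of height functions, and so are multiples of $k$. Thus there are exactly two principal curvatures everywhere, each of multiplicity $k$. A compact taut hypersurface of this kind is a cyclide \cite{CR0}. The same arguments apply to $F'$.
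\end{proof}

\begin{lemma}\label{cyc}
Let $F\subset S^{2k+1}$ be a cyclide.
\begin{enumerate}
\item[{\rm(i)}] $F$ is the regular zero set of $Q+\lambda$, where $Q$ is a quadratic form and $\lambda$ a linear form. The pair $(Q,\lambda)$ is unique up to a factor.
\item[{\rm(ii)}] The conditions $\lambda=0$, $F=-F$ and ``$F$ is a Clifford torus'' are equivalent.
\item[{\rm(iii)}] If a round $k$-sphere in a Clifford torus does not project onto the second factor, then $v_2$ is constant on it.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A polynomial of degree at most two vanishing on a Clifford torus is a combination of the $|v_i|^2-\rho_i$, as one sees by separating parities in $v_1$ and $v_2$. The assertion is M\"obius invariant, because the functions $Q+\lambda$ are the quadratic forms on the light cone.

(ii) The first two conditions are equivalent by (i), and follow from the third. Let $F=\mu(F_0)=-F$, with $F_0$ a Clifford torus and $\mu$ a M\"obius map. Then $F$ is preserved by the point reflections of the hyperbolic ball at $0$ and at $\mu(0)$. If these points differ, $F$ is preserved by a hyperbolic translation. Blowing up at a fixed point of the translation then shows that $F$ is a round sphere, which is false. Hence $\mu$ is orthogonal.

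(iii) On the sphere, $v_2$ is the restriction of an affine map between $m$-dimensional spaces. If this map were invertible, the image of the sphere would be the whole second factor. So it is singular, and the image is a convex subset of a sphere, that is, a point.
\end{proof}

\section{Existence of a hypersurface of closed geodesics}

Let $c:SM\to\R$ be the cut time. Each $S_pM$ is the disjoint union of the manifolds $F(p,q)$, with $q$ in the cut locus $C_p$. We call $(p,q)$ a {\em vertex} if $F(p,q)$ is a cyclide. The following count should be compared with the study of conjugate loci in \cite{Wa,L}.

\begin{proposition}\label{vert}
The set of vertices is the disjoint union of the graphs of $b-1$ smooth maps $M\to M$. Along each graph the cyclides vary smoothly.
\end{proposition}

\begin{proof}
Let $(p_j,q_j)\to(p,q)$ with $q_j\in C_{p_j}$. For large $j$, the manifold $F(p_j,q_j)$ lies in a small tubular neighbourhood of $F(p,q)$ in $SM$. The retraction $F(p_j,q_j)\to F(p,q)$ is injective in homology, since its composition with the inclusion into the path space is. Hence there are only $k$-spheres near a $k$-sphere, and only $2k$-spheres near a $2k$-sphere. There are no $2k$-spheres near a cyclide, for they would be small and their retractions null-homotopic.

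So the set of vertices is closed, and the union of the $2k$-spheres is open and closed in $S_pM$. This union is empty. Otherwise one of these spheres would bound a cap of least radius, and the sphere through the centre of the cap would bound a smaller one.

Let $(p,q)$ be a vertex close to a vertex $(p_0,q_0)$, and put $F=F(p_0,q_0)$. The critical set of $f_{p,q}$ contains a closed $2k$-manifold, so $f_{p,q}$ is constant. Choose $v^0,\dots,v^{2m}\in F$ with affinely independent images in $F'$. By (\ref{first}), the equations $f_{p,q}(v^i)=f_{p,q}(v^0)$ determine $q$ as a smooth function of $p$. Thus the set of vertices is locally contained in a smooth graph. In particular, the set $V_p\subset C_p$ of points forming a vertex with $p$ is finite, say with $N$ elements.

The $N$ cyclides divide $S_pM$ into $N+1$ open connected sets. On them $c$ is the first conjugate time and has constant multiplicity $k$, so it is smooth. There the map $v\mapsto\gamma_v(c(v))$ has constant rank $m$, and its fibres are the $k$-spheres. Hence $C_p\setminus V_p$ is an $m$-manifold with $N+1$ components. As $M\setminus C_p$ is an open ball, \v Cech cohomology gives
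\[
b=\dim\check H^m(C_p)=\dim H^m_c(C_p\setminus V_p)=N+1 .
\]
So $N$ does not depend on $p$. The set of vertices is therefore a smooth covering of $M$, and this covering is trivial. The cyclides vary smoothly because they are parametrized by the reduction.
\end{proof}

Fix one of these maps $a:M\to M$. Put $\ell(p)=d(p,a(p))$ and $F_p=F(p,a(p))$. For $v\in F_p$ and $w=\phi_{\ell(p)}v\in F'_p$, the first variation formula gives
\begin{equation}\label{aff}
v=(da_p)^Tw-\nabla\ell(p).
\end{equation}
Since $F_p$ lies in no affine hyperplane, $da_p$ is invertible. Since $M$ is simply connected, we can choose equations $Q_p+\lambda_p$ of $F'_p$ depending smoothly on $p$. Our aim is to show that $\lambda_p=0$.

If $w$ belongs to $F'_p\cap(-F'_p)=\{Q_p=\lambda_p=0\}$, the geodesic through $w$ is a loop at $p$ of length $2\ell(p)$.

\begin{lemma}\label{null}
Suppose $\lambda_p\neq0$. This loop has nullity $2k-1$ if $w$ is a regular zero of $Q_p|\ker\lambda_p$, and nullity at least $2k$ otherwise.
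\end{lemma}

\begin{proof}
The zero is regular exactly when the hyperplanes $T_wF'_p$ and $T_w(-F'_p)$ of $w^\perp$ are distinct. The Jacobi fields with $J(\ell)=0$ that vanish at $0$ and $2\ell$ are those with $J'(\ell)$ in both hyperplanes.

Now let $J$ be any Jacobi field vanishing at $0$ and $2\ell$. Its Wronskians with the fields vanishing at $0,\ell$, or at $\ell,2\ell$, are zero. So $J(\ell)\in w^\perp$ is orthogonal to both hyperplanes. If they are distinct, $J(\ell)=0$.
\end{proof}

\begin{lemma}\label{one}
There is a point $p$ with $\lambda_p=0$.
\end{lemma}

\begin{proof}
Suppose not. Then $p\mapsto\lambda_p\circ da_p$ is a one-form without zeros, so $\chi(M)=2+(-1)^mb=0$. Thus $m$ is odd, $k\geq2$ and $b=2$. Each point belongs to just one vertex, so $a$ is an involution.

By Proposition \ref{list}, the nullity $2k-1$ does not occur. Hence $Q_p|\ker\lambda_p$ is semidefinite. It is never zero, as a cyclide contains no hypersphere, so we may assume that it is non-negative for all $p$. Let $\mathcal O\subset SM$ be the union of the sets $\{Q_p+\lambda_p<0\}\subset S_{a(p)}M$. Each of these is connected and misses the great sphere $\{\lambda_p=0\}$. Therefore $\mathcal O$ contains no great $k$-sphere.

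The homeomorphism $\kappa(v)=\phi_{c(v)}v$ of $SM$ takes $\bigcup F_p$ to $\bigcup F'_p$. Fix $p$. Then $U=\kappa^{-1}(\mathcal O)\cap S_pM$ is one of the two sides of $F_p$.

We claim that $c<\ell(p)$ somewhere in $U$. Otherwise $d(p,\gamma_{v'}(\ell))=\ell$ for all $v'\in U$. Given $v\in F_p$, let $J$ be the Jacobi field along $\gamma_v$ with $J(0)=0$ and $J'(0)$ the unit normal pointing into $U$. Then $J(\ell)$ is a non-zero normal of $F'_p$ at $\phi_\ell v$. First variation along each minimal geodesic gives $\langle w',J(\ell)\rangle\geq0$ for all $w'\in F'_p$. So $F'_p$ lies on one side of each of its tangent great spheres. It is then a convex hypersurface, hence a topological sphere, which is false.

Thus $c|_U$ attains its minimum, and it does so along a $k$-sphere $F(p,q)$. By first variation, $\kappa(F(p,q))$ is orthogonal to the $m$-manifold $C_p$ at $q$. It is therefore a great $k$-sphere in $\mathcal O$, a contradiction.
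\end{proof}

\begin{proposition}\label{closed}
The function $\ell$ is constant, every $F_p$ is a Clifford torus, and $\phi_{2\ell}v=v$ for all $v\in F_p$.
\end{proposition}

\begin{proof}
We first show that the non-empty closed set $\{p:\lambda_p=0\}$ is open. Let $\lambda_{p_0}=0$. All geodesics in $F_{p_0}$ return to $p_0$ at time $2\ell(p_0)$, so by Proposition \ref{list} they form a critical manifold of $(p_0,p_0)$. Reduce along it. For $p$ near $p_0$, Lemma \ref{perfect} shows that the critical manifolds $\Gamma$ of $f_{p,p}$, with Poincar\'e polynomials $P_\Gamma$, satisfy
\begin{equation}\label{poly}
\sum_\Gamma t^{{\rm ind}\,\Gamma}P_\Gamma(t)=(1+t^k)^2 .
\end{equation}

Suppose $\lambda_p\neq0$. The form $Q_p$ has signature $(m,m)$, so $Q_p|\ker\lambda_p$ is indefinite and has regular zeros. By Lemma \ref{null} and Proposition \ref{list}, $k=1$. Then $F'_p\cap(-F'_p)$ is a conic in a two-sphere.

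If the conic is degenerate, it consists of two great circles. It is then a connected family of loops with non-constant nullity, which is impossible. If it is non-degenerate, it consists of two disjoint circles, and each is a critical manifold by Lemma \ref{null}. Reversal of loops interchanges them, so they have the same index $i$. They contribute $2t^i+2t^{i+1}$ to (\ref{poly}), which is again impossible.

Hence $F'_p=-F'_p$ for every $p$. Replacing $w$ by $-w$ in (\ref{aff}), we find that $-v-2\nabla\ell$ belongs to $F_p$, and so has length one, for all $v\in F_p$. As $F_p$ lies in no hyperplane, $\nabla\ell=0$. Then $F_p=-F_p$ and $\phi_\ell(-v)=-\phi_\ell v$. The last equality says that $\phi_{-\ell}v=\phi_\ell v$.
\end{proof}

\section{Splitting of the metric}

By Proposition \ref{closed} there are a smooth orthogonal splitting $TM=D_1\oplus D_2$ into bundles of rank $m$, and positive functions with $\rho_1+\rho_2=1$, such that $Z=\bigcup F_p$ is given by
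\[
Z=\{H_1=H_2=\tfrac12\},\qquad H_i(v)=\frac{|v_i|^2}{2\rho_i}.
\]
We identify $TM$ with $T^*M$ by $g$. Let $\alpha$ be the Liouville form and $X_i$ the Hamiltonian field of $H_i$. Put
\[
\delta=H_1-H_2,\qquad W=X_1-X_2,\qquad L=2\ell,\qquad\Phi=\phi_L .
\]
The geodesic Hamiltonian is $H=\rho_1H_1+\rho_2H_2$. Along $Z$ we have $X=\rho_1X_1+\rho_2X_2$, $\pi_*X_i=v_i/\rho_i$ and $\alpha(X_i)=1$. On $SM$ the function
\begin{equation}\label{delta}
\delta=\frac{\rho_2-|v_2|^2}{2\rho_1\rho_2}
\end{equation}
is a defining function of $Z$.

\subsection{\sc A limit of the exponential map}

Since $\Phi$ fixes $Z$ pointwise, $d\Phi={\rm Id}+d\delta\otimes Y$ along $Z$, for some field $Y$. The loops of length $L$ in $Z$ have nullity $2k$, and not $2k+1$, so $\pi_*Y\neq0$ everywhere.

From $d\Phi(X)=X$ we get $d\delta(X)=0$, so $Z$ is invariant under the geodesic flow. Hence $\{H_1,H_2\}=0$ on $Z$, and $X_1,X_2$ are tangent to $Z$. As $\Phi$ preserves $\alpha$, we have $\alpha(Y)=0$ and $d\alpha(Y,TZ)=0$. The symplectic orthogonal of $TZ$ is spanned by $X_1$ and $X_2$. Therefore
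\begin{equation}\label{twist}
d\Phi={\rm Id}+d\delta\otimes uW\quad\text{along }Z,
\end{equation}
where $u$ is a smooth function on $Z$ without zeros.

Near $Z$ we use the coordinates $(z,\delta)$ on $SM$, where $z\in Z$ is obtained by rescaling the two components of $v$. For a positive integer $j$ put $\eta=j\delta$. By (\ref{twist}), in the coordinates $(z,\eta)$ the map $\Phi$ depends smoothly on $1/j$, and
\[
\Phi={\rm id}+\tfrac1jV+O(j^{-2}),\qquad V=\eta uW+\beta(z)\eta^2\partial_\eta ,
\]
for some function $\beta$.

Let $\mu$ be the measure on $Z$ obtained by dividing the symplectic volume by $dH\wedge d\delta$. It is preserved by $W$, because $W\delta=0$ and $WH=0$ on the cone $\{\delta=0\}$. Since $\Phi$ preserves the Liouville measure, $V$ preserves $d\mu\,d\eta$. This gives $2\beta=-Wu$, that is,
\begin{equation}\label{cons}
V(u\eta^2)=0 .
\end{equation}
In particular $V$ is complete. By the convergence theorem for Euler's method, $\Phi^j$ converges in the coordinates $(z,\eta)$ to the time-one map of $V$. On compact sets the error is $O(1/j)$, together with all derivatives.

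Let $\psi$ be the flow of $W$ on $Z$. The $Z$-component of the time-one map is $\psi_\sigma z$, where by (\ref{cons}) $\sigma=\sigma(z,\eta)$ satisfies
\[
\int_0^\sigma|u(\psi_sz)|^{-1/2}\,ds=\eta\,u(z)\,|u(z)|^{-1/2}.
\]
So $\eta\mapsto\sigma$ is a diffeomorphism of $\R$, and $\sigma=u(z)\eta+O(\eta^2)$.

Fix $p\in M$ and define maps $F_p\times\R^2\to M$ by
\[
E_j(z,\eta,t)=\pi\phi_{jL+t}(z,\eta/j),\qquad E(z,\eta,t)=\pi\phi_t\psi_\sigma z .
\]
On each compact set and for large $j$, the map $E_j$ is $\exp_p$ written in suitable coordinates, and $E_j=E+O(1/j)$ together with all derivatives.

\begin{lemma}\label{limit}
Let $x$ be a critical point of $E$ of corank at most $k$. Then there are critical points $x_j\to x$ of $E_j$ whose critical manifolds $S_j\subset S_pM$ are round $k$-spheres. Moreover, $E$ is constant on a $k$-dimensional submanifold through $x$.
\end{lemma}

\begin{proof}
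The Legendrian immersions $(z,\eta)\mapsto\Phi^j(z,\eta/j)\in SM$ converge smoothly to $(z,\eta)\mapsto\psi_\sigma z$. The limit is an immersion because $\pi_*W\neq0$. The tangent spaces of these immersions are Lagrangian spaces of normal Jacobi fields, and the critical points of $E_j$ and $E$ are their focal points.

By the Morse index theorem, focal points persist under small changes of the Lagrangian space and of the Jacobi equation. This gives the $x_j$. Their corank is at most $k$ for large $j$, so Proposition \ref{list} applies.

In a chart, choose $2m-k$ components of $E$ with independent differentials at $x$. Near $x$, the level sets through $x_j$ of the same components of $E_j$ are connected $k$-manifolds, and they converge smoothly. The $k$-sphere through $x_j$ on which $E_j$ is constant meets such a level set in an open and closed subset. So $E_j$ is constant on the level set, and $E$ is constant on the limit.
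\end{proof}

\subsection{\sc The product structure}

\begin{proposition}\label{prod}
There are closed Riemannian $m$-manifolds $(M_i,g_i)$ such that $M=M_1\times M_2$, $D_i=TM_i$ and $g=g_1/\rho_1+g_2/\rho_2$.
\end{proposition}

\begin{proof}
Let $\Pi:Z\to D_2$ be the map $v\mapsto v_2$ into the total space of $D_2$. We claim that
\begin{equation}\label{proj}
d\Pi(X_2)\ \text{is constant along each fibre }S^k\times\{z_2\}\text{ of }\Pi .
\end{equation}
For small $\varepsilon>0$ introduce parameters $r=(r_1,r_2)$, with $|r|\leq2$, by
\[
\varepsilon r_1=t\rho_1(p)+\sigma,\qquad\varepsilon r_2=t\rho_2(p)-\sigma .
\]
Then
\begin{equation}\label{taylor}
\phi_t\psi_\sigma z=z+\varepsilon(r_1X_1+r_2X_2)+O(\varepsilon^2).
\end{equation}
In normal coordinates at $p$, the map $E/\varepsilon$ therefore converges smoothly, as $\varepsilon\to0$, to
\[
E_0(z,r)=r_1z_1/\rho_1+r_2z_2/\rho_2 .
\]
Fix $z_2$. Along $\Sigma_0=S^k\times\{z_2\}\times\{(0,1)\}$ the kernel of $dE_0$ is $T\Sigma_0$, and $\Sigma_0$ is a component of a fibre of $E_0$. The metrics $g/\varepsilon^2$ converge to the flat metric, and $E_0$ is the normal exponential map of the limiting Legendrian immersion. By persistence of focal points, $E$ has a critical point close to $\Sigma_0$. Its corank is at most $k$.

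Apply Lemma \ref{limit} at this point. For small $\varepsilon$, and then large $j$, the component through $x_j$ of the fibre of $E_j$ stays close to $\Sigma_0$. Its tangent spaces are the kernels of $dE_j$, so they are close to $T\Sigma_0$. Hence it projects onto the factor $S^k$.

Passing to a subsequence, $S_j$ converges to a round $k$-sphere in $F_p$ close to $S^k\times\{z_2\}$. The terminal spheres $S'_j$ are round too. They converge to a round $k$-sphere in some $F_q$, which by (\ref{taylor}) is also close to $S^k\times\{z_2\}$ in $SM$. By Lemma \ref{cyc}(iii), $\Pi$ is constant on both limit spheres.

We thus have a vector $z_2^\varepsilon$ with the following property. For each $z_1\in S^k$ there is a value of $r$ such that $\Pi\phi_t\psi_\sigma(z_1,z_2^\varepsilon)$ is one fixed point of $D_2$. Moreover $z_2^\varepsilon\to z_2$ and $r\to(0,1)$ as $\varepsilon\to0$. Inserting (\ref{taylor}) and dividing by $\varepsilon$, we obtain (\ref{proj}).

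Put $g_i=\rho_ig|_{D_i}$. Let $(e_i)$ be a local $g_2$-orthonormal frame of $D_2$, so that $H_2=\frac12\sum\langle v,e_i\rangle^2$. The function $\langle v,e_h\rangle$ factors through $\Pi$, and up to sign its derivative along $X_2$ is
\[
\sum_i\langle v,e_i\rangle\langle v,[e_i,e_h]\rangle .
\]
By (\ref{proj}) this does not depend on $v_1$. So $D_2$ is integrable, and by symmetry so is $D_1$.

Take local product coordinates $(x_1,x_2)$, with momenta $(\xi_1,\xi_2)$. Then $H_i=\frac12g_i^{-1}(\xi_i,\xi_i)$, and on $Z$
\[
0=X_1H_2=\partial_{\xi_1}H_1\cdot\partial_{x_1}H_2-\partial_{\xi_2}H_2\cdot\partial_{x_2}H_1 .
\]
The first term is odd in $\xi_1$ and the second is even, so both vanish. Hence $g_i$ depends only on $x_i$. The de Rham theorem, applied to the metric $g_1+g_2$, finishes the proof.
\end{proof}

Now $\{H_1,H_2\}=0$ identically. The map $v\mapsto(v_1/\rho_1,v_2/\rho_2)$ identifies $Z$ with $SM_1\times SM_2$, and $X_i$ with the generator of the geodesic flow $\phi^i$ of $g_i$. We can write
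\[
\phi_t\psi_\sigma z=(\phi^1_{s_1}z_1,\phi^2_{s_2}z_2).
\]
Here $(s_1,s_2)$ is reached from $(\sigma,-\sigma)$ by following the plane field $(\rho_1,\rho_2)$ for time $t$. Since $s_1+s_2=t$, the change of variables $(\sigma,t)\mapsto(s_1,s_2)$ is a diffeomorphism of $\R^2$. In the new variables,
\begin{equation}\label{E}
E=(\exp_{p_1}s_1z_1,\ \exp_{p_2}s_2z_2).
\end{equation}

\begin{lemma}\label{round}
Each $(M_i,g_i)$ is a round sphere.
\end{lemma}

\begin{proof}
As $M_1$ is closed and simply connected, the conjugate radius $s$ at $p_1$ is finite. Let $sz_1$ be a conjugate vector. Apply Lemma \ref{limit} to (\ref{E}), with $s_1=s$ and $s_2\neq0$ small. It shows that $\exp_{p_1}$ is constant on a $k$-dimensional submanifold through $sz_1$. By the Gauss lemma, this submanifold is open in the sphere of radius $s$.

So the conjugate vectors form an open and closed subset of that sphere, and $\exp_{p_1}$ maps the whole sphere to a point. The induced map from the ball of radius $s$, with its boundary collapsed, is a local homeomorphism $S^m\to M_1$, and hence a homeomorphism. Thus the cut locus of every point of $M_1$ is a single point. Such a manifold is a round sphere, by the theorem of Green, Berger, Kazdan, Weinstein and Yang (\cite[Ch.~5 and Appendices D, E]{B}, \cite{Y}). The same holds for $M_2$.
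\end{proof}

\subsection{\sc The functions $\rho_1$ and $\rho_2$}

We have $X\delta=-WH=-(W\rho_1)\delta$, and $[X,W]=-(W\rho_1)W$ on $Z$. Since $\Phi$ commutes with the geodesic flow, the tensor $d\delta\otimes uW$ in (\ref{twist}) is invariant under the flow. Hence
\begin{equation}\label{Xu}
Xu=2(W\rho_1)u=2(X_1\rho_1+X_2\rho_2)u .
\end{equation}
It follows that $u\eta^2$ is also preserved by the geodesic flow linearized along $Z$.

\begin{lemma}\label{indep}
At each point of $M$, the function $X_2\log|u|$ does not depend on $z_1$, and $X_1\log|u|$ does not depend on $z_2$.
\end{lemma}

\begin{proof}
Fix $p$, $z_2$ and a small $s\neq0$. In the variables of (\ref{E}), the set $\Sigma=S^k\times\{z_2\}\times\{(0,s)\}$ is a component of a fibre of $E$, and $\ker dE=T\Sigma$ along it. As in the proof of Proposition \ref{prod}, the fibres of $E_j$ given by Lemma \ref{limit} converge to $\Sigma$. Let $\eta(z_1)$ and $\eta'(z_1)$ be the limits of $j\delta$ on the round spheres $S_j$ and $S'_j$. Put $u(z_1)=u(z_1,z_2)$ and $u'(z_1)=u(z_1,\phi^2_sz_2)$. By (\ref{cons}) and (\ref{Xu}),
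\begin{equation}\label{ends}
u\eta^2=u'\eta'^2 .
\end{equation}

The $M_2$-component of $E_j$ is constant on the fibre, and $E_j=E+O(1/j)$. By (\ref{E}), $s_2$ and $z_2$ therefore oscillate by $O(1/j)$ on the fibre. Also $\delta=O(1/j)$. So the component $v_2$ oscillates by $O(1/j)$ on $S_j$, and likewise on $S'_j$. Parametrizing $S_j$ by a similarity, we can write
\[
v_2=c_j+B_jy,\qquad y\in\R^m,\quad|y|=1,\quad B_j=O(1/j).
\]
By (\ref{delta}), $j\delta$ differs from an affine function of $y$ by a bounded multiple of $j|B_jy|^2$, which tends to zero. Hence $\eta$ is an affine function of $z_1\in S^k$. The same argument on $S'_j$ shows that $\eta'$ is affine.

On $\Sigma$ we have $\sigma=-s\rho_1(p)+O(s^2)$, so $\eta=-s\rho_1(p)/u+O(s^2)$. Thus $\eta$ has no zeros, and letting $s\to0$ shows that $1/u$ is affine. This holds for all $p$ and $z_2$, so $1/u'$ is affine too.

Now (\ref{ends}) reads $\eta^2\cdot(1/u')=\eta'^2\cdot(1/u)$, where the four functions are affine and have no zeros. On a great circle, such a function $h$ has the form $C|1-\zeta_he^{i\theta}|^2$, for a unique complex number $\zeta_h$ with $|\zeta_h|<1$. Comparing roots gives
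\[
\{\zeta_\eta,\zeta_\eta,\zeta_{1/u'}\}=\{\zeta_{\eta'},\zeta_{\eta'},\zeta_{1/u}\},
\]
counted with multiplicities. The elements of odd multiplicity agree, so $\zeta_{1/u'}=\zeta_{1/u}$. Therefore $u'/u$ is constant on $S^k$. Differentiating at $s=0$ proves the first assertion, and the second is symmetric.
\end{proof}

\noindent{\em Proof of Theorem \ref{main}.} Equation (\ref{Xu}) can be written as
\[
\rho_1X_1\log(|u|/\rho_1^2)=-\rho_2X_2\log(|u|/\rho_2^2).
\]
By Lemma \ref{indep}, the left side does not depend on $z_2$ and the right side does not depend on $z_1$. So both are functions on $M$.

The map $v\mapsto-v$ conjugates $\Phi$ to $\Phi^{-1}$, preserves $\delta$ and reverses each $X_i$. By (\ref{twist}), $u$ is even. Both sides of the equation are then odd, and so they vanish. It follows that $X_1X_2\log(\rho_1/\rho_2)=0$. Hence
\[
\rho_1A_1=\rho_2A_2
\]
for positive functions $A_i$ on $M_i$.

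A geodesic in $F_p$ projects to $g_i$-geodesics $\gamma_i$ from $p_i$ to $a(p)_i$, with arc length $ds_i=\rho_i\,dt$. Therefore
\begin{equation}\label{int}
\int_{\gamma_1}A_1\,ds_1=\int_{\gamma_2}A_2\,ds_2 .
\end{equation}
All initial directions occur. By Lemma \ref{round}, $\gamma_i$ must then consist of $n_i$ half great circles, and by continuity the integer $n_i$ is constant on $Z$.

The integer $n_1$ is odd. Indeed, the sphere $S^k\times\{z_2\}\subset F_p$ is non-zero in
\[
H_k(P(p,a(p)))\cong H_k(\Omega M_1)\oplus H_k(\Omega M_2),
\]
because $F_p$ consists of minimal geodesics. Its second component is zero, since $\gamma_2$ changes only by reparametrization along it. Its first component is the mod $2$ degree of the map $S^m\to M_1$ swept out by the $\gamma_1$, and this is $n_1$ mod $2$.

The right side of (\ref{int}) does not depend on $z_1\in SM_1$. So $A_1$ has the same integral over every arc made of $n_1$ half great circles. Sliding the arc gives $A_1(-x)=A_1(x)$. Then $A_1$ is an even function with the same integral over all great circles, and it is constant by Funk's theorem. In the same way $A_2$ is constant. Hence $\rho_1$ and $\rho_2$ are constant, and $g=g_1/\rho_1+g_2/\rho_2$ is a product of round metrics. \qed

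\medskip

\noindent{\em Proof of Corollary \ref{cor}.} The listed spaces are pointwise taut by \cite{BS}. For the converse, it remains to consider $b\leq1$. Recall that for a cut point $q$ of $p$, the manifold $F(p,q)$ has positive dimension and its homology injects into $H_*(\Omega M)$.

If $b=0$, then $H_i(\Omega M)=0$ for $0<i<2m-1$. So $F(p,q)=S_pM$, every cut locus is a point, and $M$ is a round sphere as in Lemma \ref{round}.

If $b=1$, then $H^*(M)=\mathbb Z_2[x]/(x^3)$, and $\Omega M$ has Poincar\'e series $(1+t^k)/(1-t^{3k+1})$. So every cut point is a conjugate point of multiplicity $k$. By (\ref{sum}), $(p,p)$ has exactly one critical manifold of index $k$. Reversal acts freely on it, so its dimension is positive. By (\ref{sum}) again, the dimension is at least $2k+1$.

Thus all geodesics from $p$ return to $p$ at some time $L_p$, with the cut point as their only interior conjugate point. The normal Jacobi fields vanishing at $0$ also vanish at $L_p$, so the reversed loop has the same cut point. Hence $c=L_p/2$ on $S_pM$. This holds for every $p$, so $M$ is a Blaschke manifold \cite[Ch.~5]{B}: its injectivity radius equals its diameter. By \cite{O} it is a compact rank one symmetric space, and hence one of the three projective planes.

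Finally, the Morse--Bott property passes in both directions through Riemannian coverings. This gives the statement on four-manifolds. \qed

\begin{remark}{\rm
Pointwise tautness does not imply symmetry for complete simply connected manifolds, even when conjugate points exist. Consider the warped product $\R\times_{\cosh}S^{n-1}$, $n\geq3$, whose scalar curvature is not constant. Radial geodesics have no conjugate points. Any other geodesic lies in a totally geodesic surface of curvature $-1$, and the Jacobi fields normal to that surface come from $O(n)$. So all Jacobi fields with two zeros are isotropic, and the manifold is pointwise taut.}
\end{remark}

\end{document}
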